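# Logarithmic weak mixing for Salem substitution flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that almost every suspension flow over a Salem substitution is quantitatively weakly mixing, for Lipschitz cylindrical functions, with rate $(\log R)^{-\gamma}$ for every $\gamma<1$. The best previous rate was slower than every power of $\log\log R$. We show that a power of $\log R$ is the best possible rate for every roof vector, and we find the exact exponent for a range of Hölder classes. The roof vectors with no logarithmic rate form a set of Hausdorff dimension 2. For weakly mixing flows with algebraic roof vector, and for the substitution shift itself, we obtain the rate $1/\log\log R$.

## 1. Introduction

Let $\zeta$ be a primitive substitution on $\{1,\dots,d\}$ of *Salem type*: its matrix has irreducible characteristic polynomial over $\mathbb Q$, and its Perron–Frobenius eigenvalue $\alpha$ is a Salem number. Thus $d=2m+2\ge4$, and the eigenvalues are $\alpha$, $\alpha^{-1}$ and $2m$ numbers of modulus one.

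Let $X$ be the substitution subshift. For $s\in\mathbb R_+^d$, let $(X_s,\phi_t)$ be the suspension flow with roof function $y\mapsto s_{y_0}$, with its unique invariant probability measure. For $0<\theta\le1$, let $\mathcal C_0^\theta$ be the space of mean-zero functions
$$f(y,t)=\psi_{y_0}(t),\qquad \psi_a:[0,s_a]\to\mathbb C\ \text{ Hölder of exponent }\theta .$$
Let $\|f\|_\theta$ be the largest of the Hölder norms of the $\psi_a$, including the supremum norm. For $\theta=1$ these are the Lip-cylindrical functions of [MS].

Put $e(t)=\exp(2\pi it)$, and define the spectral measure by $\langle f\circ\phi_t,f\rangle=\int e(-\omega t)\,d\sigma_f(\omega)$. Write
$$I(\omega,r)=[\omega-r,\omega+r],\qquad \Omega_f(r)=\sup_{\omega\in\mathbb R}\sigma_f(I(\omega,r)).$$
Bounds on $\Omega_f$ give rates of weak mixing through the standard Strichartz–Last inequality [St, La]:
$$\frac1R\int_0^R|\langle f\circ\phi_t,g\rangle|^2\,dt\le C\|g\|_2^2\,\Omega_f(1/R),\qquad g\in L^2(X_s).$$

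### Previous results

The best results I know of are those of Marshall-Maldonado and Solomyak. They proved [MS, Theorem 2.3] that for some $\beta>0$, almost every $s$ and every $f\in\mathcal C_0^1$,
$$\Omega_f(r)\le C_{f,s}\exp\Big(-\beta\,\frac{\log\log\log(1/r)}{\log\log\log\log(1/r)}\Big),$$
and they suggested that a power of $\log(1/r)$ is more plausible. They also showed that no roof vector gives a rate $r^\gamma$ [MS, Theorem 2.4]. For the self-similar flow they obtained the rate $\exp(-c\log^*(1/r))$ [MS, Theorem A.2].

For the shift on $X$, Bufetov, Marshall-Maldonado and Solomyak proved Hölder bounds at fixed frequencies in $\mathbb Q(\alpha)$. They left open whether any estimate holds uniformly in the frequency [BMS, Remark 2.8]. Logarithmic rates are known for other systems [BS1, BMS, AFS, Mo], but those results do not cover Salem substitutions.

### New results

Throughout, $r>0$ is sufficiently small.

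**Theorem 1.** For Lebesgue-almost every $s\in\mathbb R^d_+$, the following hold for all $\theta\in(0,1]$.

(a) If $0<\gamma<\min\{1,(d-2)\theta\}$, there is $C$ such that
$$\Omega_f(r)\le C\|f\|_\theta^2\,(\log 1/r)^{-\gamma}\qquad\text{for all } f\in\mathcal C^\theta_0. \tag{1}$$

(b) If $\omega_0>0$ and $0<\gamma<(d-2)\min\{\theta,\frac12\}$, the same bound holds for $\sup_{|\omega|\ge\omega_0}\sigma_f(I(\omega,r))$.

For Lipschitz functions this gives every exponent below $1$, and every exponent below $(d-2)/2$ away from frequency zero.

**Theorem 2.** Let $s\in\mathbb R_+^d$ and $\theta\in(0,1]$ be arbitrary. There are $c,\omega_0>0$ such that for every small $r$ there is $\omega$ with $|\omega|\ge\omega_0$ and the following properties.

(a) The function $f_*\in\mathcal C_0^1$ given by $\psi_1(t)=t-s_1/2$ and $\psi_a=0$ for $a\neq1$ satisfies $\sigma_{f_*}(I(\omega,r))\ge c(\log1/r)^{-(d-2)}$.

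(b) Some $f\in\mathcal C_0^\theta$ with $\|f\|_\theta\le1$ satisfies $\sigma_f(I(\omega,r))\ge c(\log 1/r)^{-(d-2)\theta}$.

So a power of the logarithm is the true rate. The threshold for $\gamma$ is sharp in Theorem 1(a) when $\theta\le1/(d-2)$, and in Theorem 1(b) when $\theta\le1/2$. For Lipschitz functions, the critical exponent in (1) lies in $[1,d-2]$ for almost every $s$; I do not determine it.

**Theorem 3.** The set of $s\in\mathbb R_+^d$ for which (1), with $\theta=1$, fails for every $\gamma>0$ has Hausdorff dimension exactly $2$.

**Theorem 4.** If $s$ has algebraic coordinates and the flow is weakly mixing, then
$$\Omega_f(r)\le \frac{C\|f\|_\theta^2}{\log\log(1/r)}\qquad\text{for all } f\in\mathcal C_0^\theta .$$
This includes the self-similar flow. The same bound holds for the shift on $X$ and mean-zero functions of $y_0$.

### Method

The upper bounds in [MS] rest on the product estimate of Bufetov and Solomyak (Lemma 5). Suppose an orbit of the associated toral automorphism stays for time $T$ at distance about $T^{-1/2}$ from the origin and then leaves. The product estimate gains only a constant factor from this visit.

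The spectral cocycle, however, has a bounded invariant section, observed by Rajabzadeh and Safaee [RS]; see also [So]. We show that modulo this section, every completed visit of length $T$ gains a factor $T^{-1/2}$. Together with Parseval's identity, this shows that the normalized cocycle has norm at least $\tau$ only near $O(\tau^{-2-\varepsilon})$ resonances, a number independent of time (Proposition 9). All the upper bounds follow from this.

## 2. The cocycle and its quotient

In Sections 2 and 3, constants depend only on $\zeta$ and on indicated exponents.

Let $A_{ab}$ be the number of occurrences of $b$ in $\zeta(a)$. Then $A\in SL_d(\mathbb Z)$. For a word $p=a_1\cdots a_l$ and a vector $x$, put $x[p]=\sum_i x_{a_i}$, so that $x[\zeta(p)]=(Ax)[p]$. Every proper prefix of $\zeta^n(a)$ has the form $p=\zeta^{n-1}(p_1)\cdots\zeta(p_{n-1})p_n$, where each $p_i$ is a proper prefix of the image of a letter. Hence
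$$x[p]=\sum_{i=1}^n(A^{n-i}x)[p_i]. \tag{2}$$

Let $u(x)=\sum_a\mu_ax_a$, where $\mu_a$ is the frequency of the letter $a$. Then $u\circ A=\alpha u$. Let $h>0$ satisfy $Ah=\alpha h$ and $u(h)=1$. Decompose
$$\mathbb R^d=\mathbb Rh\oplus E^c\oplus E^-,\qquad x=u(x)h+x^c+x^-,$$
where $E^c$ corresponds to the eigenvalues of modulus one and $E^-$ to $\alpha^{-1}$. Let $H=\ker u\subset\mathbb C^d$. Since $A$ has no nontrivial rational invariant subspace,
$$u(\xi)\neq0\quad\text{and}\quad\xi^c\ne0\qquad\text{for all }\xi\in\mathbb Q^d\setminus\{0\}. \tag{3}$$

Let $|\cdot|$ be the maximum norm in a complex eigenbasis containing $h$. Then $|x|=\max\{|u(x)|,|x^c|,|x^-|\}$, and $A$ multiplies these three quantities by $\alpha,1,\alpha^{-1}$. Put
$$|x|_+=\max\{|u(x)|,|x^c|\},\qquad |x|_{\mathbb T}=\min_{\xi\in\mathbb Z^d}|x-\xi|.$$
We also use the norm $\|z\|=\max_a|z_a|/h_a$ on $\mathbb C^d$ and its operator norm.

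The spectral cocycle of [BS2] is the $\mathbb Z^d$-periodic matrix function
$$M_n(x)_{ab}=\sum_{p:\ pb\text{ is a prefix of }\zeta^n(a)}e(x[p]).$$
It satisfies $M_{n+k}(x)=M_k(A^nx)M_n(x)$ and $M_1(0)=A$. Put $W_n(x)=\alpha^{-n}\|M_n(x)\|$. Then $W_n\le1$ and $W_{n+k}(x)\le W_k(A^nx)W_n(x)$.

Replacing $\zeta$ by a power preserves $X$ and the Salem hypothesis. The next lemma is the product estimate of [BS1], combined with a coboundary argument in the style of Host [Ho] that identifies the relevant lattice.

**Lemma 5.** After replacing $\zeta$ by a power, $A$ is positive and
$$W_n(x)\le\exp\Big(-c\sum_{j=0}^{n-1}|A^jx|_{\mathbb T}^2\Big).$$

*Proof.* Call $p$ a return word if $pa$ occurs in $X$, where $a$ is the first letter of $p$. Suppose that $x[p]\in\mathbb Z$ for all return words, and fix $y\in X$. For $n\geq 0$, the class of $x[y_0\cdots y_{n-1}]$ modulo 1 depends only on $y_n$. Call it $g(y_n)$.

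Let $U=\{a:g(a)+x_a\equiv0\}$ and $U'=\{a:g(a)\equiv0\}$. Then $y_n\in U$ if and only if $y_{n+1}\in U'$. So $U$ and $U'$ have equal total frequency, and (3) gives $U=U'$. Since $y_0\in U'$, induction gives $y_n\in U'$ for all $n\geq 0$. Thus $g\equiv0$ and $x\in\mathbb Z^d$.

By duality, the letter-count vectors of some finite set $\mathcal R$ of return words generate $\mathbb Z^d$. Hence $|x|_{\mathbb T}\le C\max_{p\in\mathcal R}\operatorname{dist}(x[p],\mathbb Z)$.

Pass to a power such that the image of every letter contains all letters and all the words $pa$ with $p\in\mathcal R$. For each $p\in\mathcal R$, every row of $M_1(x)$ has an entry containing two terms with ratio $e(x[p])$. Their sum has modulus at most $2-c\operatorname{dist}(x[p],\mathbb Z)^2$. Therefore $W_1(x)\le1-c|x|_{\mathbb T}^2$, and the lemma follows by submultiplicativity. ∎

We keep this power from now on. Define $v(x)=(e(x_a)-1)_{a\le d}$. Then $\|v(x)\|\asymp|x|_{\mathbb T}$, and telescoping along $\zeta^n(a)$ gives the identity of [RS, So]:
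$$M_n(x)v(x)=v(A^nx). \tag{4}$$
Let $\alpha^nV_n(x)$ be the norm of the induced map $\mathbb C^d/\mathbb Cv(x)\to\mathbb C^d/\mathbb Cv(A^nx)$. That is,
$$V_n(x)=\alpha^{-n}\sup_{\|z\|\le1}\ \min_{\lambda\in\mathbb C}\|M_n(x)z-\lambda v(A^nx)\|.$$
Then $V_n\le W_n$ and $V_{n+k}(x)\le V_k(A^nx)V_n(x)$.

**Lemma 6.**

(a) If $x\notin\mathbb Z^d$ and $0\le l\le n$, then $W_n(x)\le V_l(x)+C\alpha^{l-n}/|A^lx|_{\mathbb T}$.

(b) There is $\rho>0$ such that $V_k(x)\le C\alpha^{-k}$ whenever $0<|x|=|u(x)|\le\rho\alpha^{-k}$.

(c) If $z\in H$ and $x\in\mathbb R^d$, then $\|M_k(x)z\|\le C(1+k\alpha^k|x|)\,|z|$.

*Proof.* (a) For $\|z\|\le1$, write $M_l(x)z=z'+\lambda v(A^lx)$ with $\|z'\|\le\alpha^lV_l(x)$. Then $|\lambda|\,\|v(A^lx)\|\le2\alpha^l$. Apply $M_{n-l}(A^lx)$, and use (4) and the boundedness of $v$.

(b) For $0\le j\le k$ we have $|A^jx|=|u(A^jx)|\le\rho\alpha^{j-k}$ and
$$v(A^jx)=2\pi iA^jx+O(|A^jx|^2).$$
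So for small $\rho$, the projections $\Pi_j$ onto $H$ along $v(A^jx)$ exist and are uniformly bounded. Put $z^{(j)}=\Pi_jM_j(x)z$. By (4) and $AH=H$,
$$z^{(j+1)}=\Pi_{j+1}M_1(A^jx)z^{(j)}=Az^{(j)}+\Pi_{j+1}\big(M_1(A^jx)-A\big)z^{(j)}.$$
The matrix $A$ does not increase $|\cdot|$ on $H$, and $\|M_1(x')-A\|\le C|x'|$ for all $x'$. Hence $|z^{(j+1)}|\le(1+C\alpha^{j-k})|z^{(j)}|$ for $j<k$. Multiplying gives $|z^{(k)}|\le C|z|$, as required.

(c) Apply to $z$ the identity
$$M_k(x)-A^k=\sum_{j=0}^{k-1}M_{k-1-j}(A^{j+1}x)\big(M_1(A^jx)-A\big)A^j.$$
Since $|A^jz|\le|z|$, each term contributes at most $C\alpha^k|x||z|$. ∎

## 3. Where the cocycle is large

We use the vector digit expansions of [BMS, MS], a form of the Erdős–Kahane method. Let $Q=[-\frac12,\frac12)^d$, and write $x=P(x)+\{x\}$ with $P(x)\in\mathbb Z^d$ and $\{x\}\in Q$. On $Q$ we have $|x|\asymp|x|_{\mathbb T}$. The *digits* of $x\in Q$ are
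$$D_j=A\{A^{j-1}x\}-\{A^jx\}=P(A^jx)-AP(A^{j-1}x),\qquad j\ge1.$$
They lie in a fixed finite subset of $\mathbb Z^d$. If $D_j\ne0$, then $A\{A^{j-1}x\}\notin Q$. Since $A$ is an automorphism of the torus, there is $c_0>0$ such that
$$D_j\neq0\quad\Longrightarrow\quad|A^{j-1}x|_{\mathbb T}\ge c_0\ \text{ and }\ |A^jx|_{\mathbb T}\ge c_0. \tag{5}$$

For a digit string $w=D_1\cdots D_n$ of length $|w|=n$, let $Q_w$ be the set of $x\in Q$ whose digits begin with $w$. Put $\eta(w)=\sum_{j=1}^nA^{-j}D_j\in\mathbb Z^d$. Then
$$\{A^nx\}=A^n(x-\eta(w))\qquad\text{for }x\in Q_w. \tag{6}$$
Define the *weight* of $w$ by
$$\operatorname{wt}(w)=\sup_{x\in Q_w}V_n(x)^2 .$$
The weight is $0$ if $Q_w$ is empty, and the empty string has weight $1$. Submultiplicativity of $V$ gives $\operatorname{wt}(ww')\le\operatorname{wt}(w)\operatorname{wt}(w')$.

A *block* of length $T\geq 1$ consists of $T-1$ zero digits followed by one nonzero digit. A string is *complete* if it is a possibly empty concatenation of blocks.

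**Lemma 7.**

(a) There is $\kappa\in(0,1)$ such that every block $w$ of length $T$ has $\operatorname{wt}(w)\le\min\{\kappa,C/T\}$.

(b) For $n\geq 1$, $\ \sum_{|w|=n}\operatorname{wt}(w)\le Cn^{3d}$.

*Proof.* (a) The bound by $\kappa$ follows from Lemma 5 and (5).

Now let $x\in Q_w$ and $\delta=|x^c|$. We have $A^jx\in Q$ for $0\le j<T$, so Lemma 5 gives
$$V_j(x)\le\exp(-cj\delta^2)\qquad(0\le j\le T). \tag{7}$$
We may assume that $\rho<c_0$ in Lemma 6(b). We may also assume that $T$ is large and that $\delta_1:=\max\{\delta,1/T\}\le\rho/\alpha$, since otherwise (7) suffices.

For $j\ge T/2$ we have $|(A^jx)^-|\le C\alpha^{-T/2}<\delta_1$. So (5) forces $|u(A^{T-1}x)|\ge c_0$. For $j\le T/2$ we have $|u(A^jx)|\le C\alpha^{-T/2}<\delta_1$, because $A^{T-1}x\in Q$.

Hence the first $i$ with $|u(A^ix)|\ge\delta_1$ satisfies $T/2<i<T$, and $x'=A^ix$ satisfies
$$|x'|=|u(x')|\le\alpha\delta_1\le\rho .$$
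Let $k\ge0$ be maximal with $\alpha^k|x'|\le\rho$. Then $\alpha^{-k}\le C\delta_1$, and $i+k<T$ because $\rho<c_0$. By Lemma 6(b) and (7),
$$V_T(x)\le V_k(x')V_i(x)\le C\max\{\delta,1/T\}\exp(-cT\delta^2/2)\le CT^{-1/2}.$$

(b) Choose a basis $g_2,\dots,g_d$ of $E^c\oplus E^-$, and use the coordinates
$$x=\alpha^{-n}t_1h+t_2g_2+\dots+t_dg_d .$$
Cover $Q$ by the boxes $B_l=\{x:t\in[l,l+1]\times[-C,C]^{d-1}\}$, where $l\in\mathbb Z$ and $|l|\le C\alpha^n$.

For $0\le j\le n$, the set $A^jB_l$ has bounded diameter. So only $O(n)$ of the hyperplanes
$$(A^jx)_a=i+\tfrac12\qquad(0\le j\le n,\ 1\le a\le d,\ i\in\mathbb Z)$$
meet $B_l$. The position of $x\in B_l\cap Q$ relative to them determines its first $n$ digits. An arrangement of $O(n)$ hyperplanes has $O(n^d)$ faces, so $B_l$ meets $O(n^d)$ of the sets $Q_w$ with $|w|=n$. Therefore
$$\sum_{|w|=n}\operatorname{wt}(w)\le Cn^d\sum_l\sup_{B_l}W_n^2. \tag{8}$$

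Let $F$ be an entry of $M_n$. It is a sum of $O(\alpha^n)$ characters $e(x[p])$ of the torus. They are distinct, because the prefixes $p$ have distinct lengths. By (2), $\alpha^{-n}h[p]=O(1)$ and $g_i[p]=O(n)$. Hence every derivative $\partial_t^\nu F$ of order $|\nu|\le d$ has $O(\alpha^n)$ nonzero Fourier coefficients, each of size $O(n^d)$.

The boxes have disjoint interiors, their union is bounded independently of $n$, and $dt=C\alpha^n dx$. Sobolev's inequality on each box, followed by Parseval's identity, gives
$$\sum_l\sup_{B_l}|F|^2\le C\alpha^n\sum_{|\nu|\le d}\int_Q|\partial_t^\nu F|^2\,dx\le C\alpha^{2n}n^{2d}.$$
Inserting this in (8) proves (b). ∎

**Proposition 8.** For every $t>1$, $\ \sum_{w\text{ complete}}\operatorname{wt}(w)^t<\infty$.

*Proof.* Let $Z_k$ be the sum over complete strings with $k$ blocks, so that $Z_0=1$. Lemma 7(a) gives $Z_1<\infty$, and $Z_{k+l}\le Z_kZ_l$. Thus $\lambda=\lim Z_k^{1/k}$ exists and is finite. It suffices to show that $\lambda<1$.

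Choose $b>1$ so close to $1$ that $\lambda_0:=\kappa^{t-1}b^{3d+1}<1$. We split $Z_k$ into two parts.

A string whose $k$ blocks all have length at most $b^k$ has length at most $kb^k$ and weight at most $\kappa^k$. By Lemma 7(b), these strings contribute at most $C\kappa^{(t-1)k}(kb^k)^{3d+1}$.

By Lemma 7(a), the strings whose $i$-th block is longer than $b^k$ contribute at most $CZ_{i-1}Z_{k-i}\sum_{T>b^k}T^{-t}$. Hence
$$Z_k\le Ck^{3d+1}\lambda_0^k+Cb^{-(t-1)k}\sum_{i=1}^kZ_{i-1}Z_{k-i}.$$
For every $\lambda_1>\lambda$ we have $Z_i\le C(\lambda_1)\lambda_1^i$ for all $i$. Take $k$-th roots, let $k\to\infty$, and then let $\lambda_1\downarrow\lambda$. This gives $\lambda\le\max\{\lambda_0,\ b^{1-t}\lambda\}$. Since $b^{1-t}<1$, we conclude that $\lambda\le\lambda_0<1$. ∎

**Proposition 9.** For $0<\tau\le1$ there is a finite set $\Lambda_\tau\subset\mathbb Z^d$ with the following properties.

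(a) $\#\Lambda_\tau\le C_q\tau^{-q}$ for every $q>2$.

(b) $|\eta|\le\exp(C\tau^{-2})$ for all $\eta\in\Lambda_\tau$.

(c) If $n\ge1$, $x\in\mathbb R^d$ and $W_n(x)\ge\tau$, then some $\eta\in\Lambda_\tau$ satisfies
$$|\{x\}-\eta|_+\le\Delta(n,\tau):=\frac{C\log(2/\tau)}{\sqrt n}.$$

*Proof.* Let $\Lambda_\tau=\{\eta(w):w\text{ complete},\ \operatorname{wt}(w)\ge\tau^2/4\}$. This set contains $0$. Part (a) follows from Proposition 8.

If $w$ has $k\ge1$ blocks, one of them has length at least $|w|/k$. Lemma 7(a) then gives $\operatorname{wt}(w)\le Ck\kappa^{k-1}/|w|\le C/|w|$. Since $|\eta(w)|\le C\alpha^{|w|}$, part (b) follows.

For (c), we may assume $x\in Q$. Put $L=\log(2/\tau)$, and let $C_1$ be a large constant. If $n\le C_1L$, then $L/\sqrt n$ is bounded below and $\eta=0$ works. So assume $n>C_1L$, and put $N=\lfloor n/2\rfloor$. Lemma 5 gives
$$\sum_{j=0}^N|A^jx|_{\mathbb T}^2\le CL. \tag{9}$$

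Let $n_1<\dots<n_k$ be the positions of the nonzero digits among $D_1,\dots,D_N$. Put $n_0=0$ and $n_{k+1}=N+1$. By (5) and (9), $k+1\le CL$. So $n_{i+1}-n_i\ge cn/L$ for some $i$.

Let $w=D_1\cdots D_{n_i}$, a complete string. Appending zero digits does not change $\eta(w)$. Thus (6) gives, for $n_i\le j<n_{i+1}$,
$$|A^jx|_{\mathbb T}\ge c\,|A^j(x-\eta(w))|\ge c\,|x-\eta(w)|_+ .$$
Now (9) yields $|x-\eta(w)|_+\le CL/\sqrt n$.

It remains to check that $\eta(w)\in\Lambda_\tau$. This is clear if $i=0$. Otherwise, Lemma 6(a) with $l=n_i$ and (5) give
$$\tau\le W_n(x)\le\operatorname{wt}(w)^{1/2}+C\alpha^{-n/2}.$$
The last term is at most $\tau/2$ if $C_1$ is large enough. ∎

## 4. From the cocycle to spectral measures

Multiplying $s$ by a positive constant only rescales time. We may therefore assume that $s$ lies in the bounded simplex
$$\Sigma=\{s\in\mathbb R_+^d:u(s)=1\}.$$
Constants may now depend on $s$ and $\theta$, unless stated otherwise. For $f\in\mathcal C_0^\theta$ define
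$$z_f(\omega)_b=\int_0^{s_b}\psi_b(t)e(\omega t)\,dt,\qquad G_n(f,\omega)=\alpha^{-n}\|M_n(\omega s)z_f(\omega)\|.$$
The quantity $G_n$ is nonincreasing in $n$.

For $j\in\mathbb Z$, put $k=k(j)=\max\{0,-j\}$ and
$$a_j=\begin{cases}\alpha^{-\theta j},&j\ge0,\\ k\alpha^{-k},&j<0.\end{cases}$$

**Lemma 10.**

(a) Let $n=\lfloor\frac14\log_\alpha(1/r)\rfloor$ and $\alpha^j\le|\omega|\le\alpha^{j+1}$. Then
$$\sigma_f(I(\omega,r))\le C\|f\|_\theta^2\big(a_j^2\,W_n(\omega A^ks)^2+r^{1/4}\big).$$
For $\omega=0$ this holds with the first term omitted.

(b) Let $n=\lceil3\log_\alpha(1/r)\rceil$. Then, for all $\omega$,
$$G_n(f,\omega)\le C\sigma_f(I(\omega,r))^{1/2}+Cr\|f\|_\infty.$$

*Proof.* For $\mathbf y\in X_s$, put $S_R(\mathbf y)=\int_0^Rf(\phi_t\mathbf y)e(\omega t)\,dt$. By the spectral theorem,
$$R^{-2}\|S_R\|_2^2=\int\Big(\frac{\sin\pi R(\omega'-\omega)}{\pi R(\omega'-\omega)}\Big)^2d\sigma_f(\omega'). \tag{10}$$
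For each $l$, every orbit is a concatenation of *$l$-supertiles*, that is, orbit segments reading a word $\zeta^l(a)$. Such a segment has length $L\asymp\alpha^l$. If $\mathbf y$ is its initial point, then $S_L(\mathbf y)=(M_l(\omega s)z_f(\omega))_a$.

(a) Cutting an orbit into $2n$-supertiles gives $|S_R|\le CRG_{2n}+C\alpha^{2n}\|f\|_\infty$. Taking $R=1/(2r)$ in (10), we obtain
$$\sigma_f(I(\omega,r))\le CG_{2n}^2+Cr\|f\|_\infty^2.$$

If $j\ge0$, the standard Fourier estimate $\|z_f(\omega)\|\le C\|f\|_\theta|\omega|^{-\theta}$ gives $G_{2n}\le C\|f\|_\theta\, a_jW_n(\omega s)$.

Now let $j<0$. Since $f$ has mean zero, $z_f(0)\in H$. Also $\|z_f(\omega)-z_f(0)\|\le C|\omega|\|f\|_\infty$. So Lemma 6(c) gives
$$G_l\le Cl\alpha^{-l}\|f\|_\infty\qquad(1\le l\le k).$$
If $k\le n$, use $G_{2n}\le W_n(\omega A^ks)\,G_k$. If $k>n$, use $G_{2n}^2\le G_n^2\le Cr^{1/4}\|f\|_\infty^2$. The last estimate also holds for $\omega=0$.

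(b) Let $a$ be a coordinate at which the norm defining $G_n$ is attained. For an $n$-supertile of type $a$, with initial point $\mathbf y$ and length $L$, Fubini's theorem gives
$$\int_0^Le(\omega t)S_R(\phi_t\mathbf y)\,dt=RS_L(\mathbf y)+O(R^2\|f\|_\infty).$$
Since $A$ is positive, these supertiles occupy a proportion at least $c$ of every orbit. By the ergodic theorem,
$$G_n\le CR^{-1}\|S_R\|_1+CR\alpha^{-n}\|f\|_\infty.$$
By (10), $R^{-1}\|S_R\|_2\le\sigma_f(I(\omega,r))^{1/2}+\|f\|_\infty/(Rr)$. Take $R=r^{-2}$. ∎

## 5. The upper bounds

Put
$$\Phi_{j,n}(s)=\max\{W_n(\omega A^ks):\alpha^j\le|\omega|\le\alpha^{j+1}\},\qquad k=k(j).$$
This is at most $1$ and is nonincreasing in $n$.

Suppose that $W_n(\omega A^ks)\ge\tau$ for some $\omega$ in this range. Let $P=P(\omega A^ks)$, let $\eta\in\Lambda_\tau$ be given by Proposition 9(c), and write $\Delta=\Delta(n,\tau)$. The matrix $A^{-1}$ does not increase $|\cdot|_+$. So the integer vector $\xi=A^{-k}(P+\eta)$ satisfies
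$$|\omega-u(\xi)|\le\Delta,\qquad|\omega s^c-\xi^c|\le\Delta. \tag{11}$$

For fixed $j,n,\tau$, the following facts hold with constants uniform in $s\in\Sigma$.

1. There are $O(\alpha^{jd})$ possible values of $P$ if $j\ge0$, and $O(1)$ if $j<0$.
2. The pair $(P,\eta)$ confines $s^c$ to a set of diameter $O(\alpha^{-j}\Delta)$. Indeed, two solutions $(\omega,s)$ and $(\tilde\omega,\tilde s)$ of (11) have $|\omega-\tilde\omega|\le2\Delta$, and hence $|\omega||s^c-\tilde s^c|\le C\Delta$.
3. If $j\ge0$, then $P$ confines $s^-$ to an interval of length $O(\alpha^{-j})$. This follows in the same way from $|\omega s-P|\le C$.

### Proof of Theorem 1

The pair $(s^c,s^-)$ gives affine coordinates on $\Sigma$, and $\dim E^c=2m=d-2$. Put $b_j=\alpha^j$ for $j\ge0$, and $b_j=\alpha^{2m|j|}$ for $j<0$. Facts 1–3 and Proposition 9(a) give, for every $q>2$,
$$\operatorname{Leb}\{s\in\Sigma:\Phi_{j,n}(s)\ge\tau\}\le C\,\#\Lambda_\tau\, b_j\,\Delta^{2m}\le C_q\,\tau^{-q}\,b_j\,n^{-m}.$$
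Here the power of $\log(2/\tau)$ is absorbed by applying Proposition 9(a) with a smaller $q$. The final bound is trivially true for $\tau>1$.

Apply the Borel–Cantelli lemma over all $j\in\mathbb Z$ and $n=2^i$, $i\ge1$, with $\tau^q=b_jn^{-m}(1+|j|)^2i^2$. By monotonicity in $n$, for almost every $s$ and every rational $q>2$,
$$\Phi_{j,n}(s)^q\le C(s,q)\,b_j(1+|j|)^2\,n^{-m}\log^2n\qquad(j\in\mathbb Z,\ n\ge2).$$

Given $\beta\in(0,1)$, choose a rational $q>2$ with $q\beta\le2$. Since $\Phi_{j,n}^2\le\Phi_{j,n}^{q\beta}$,
$$a_j^2\,\Phi_{j,n}(s)^2\le C\,\big[a_j^2\,b_j^\beta\,(1+|j|)^2\big]\,n^{-m\beta}\log^2n .$$
The bracket is bounded as $j\to+\infty$ if $\beta<2\theta$. It is bounded as $j\to-\infty$ if $\beta<1/m$.

For part (a), choose $\gamma/m<\beta<\min\{2\theta,1/m\}$. For part (b), $j$ is bounded below, and we choose $\gamma/m<\beta<\min\{2\theta,1\}$. In both cases Lemma 10(a) completes the proof. ∎

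### The upper bound in Theorem 3

Take $\theta=1$ and $0<\beta<1/8$. Let $E_{\beta,n}$ be the set of $s\in\Sigma$ such that $\Phi_{j,n}(s)\ge n^{-\beta}$ for some $j$ with $\alpha^{|j|}\le n^\beta$.

By Fact 1 and Proposition 9(a) with $q=3$, there are $O(n^{(d+3)\beta})$ relevant triples $(j,P,\eta)$. By Fact 2, each confines $s^c$ to a set of diameter $O(n^{-1/4})$. Subdividing the range of $s^-$, we cover $E_{\beta,n}$ by $O(n^{(d+3)\beta+1/4})$ sets of diameter $O(n^{-1/4})$. Hence $E_\beta=\limsup_iE_{\beta,2^i}$ has Hausdorff dimension at most $1+4(d+3)\beta$.

If $s\notin E_\beta$, then $\sup_ja_j\Phi_{j,n}(s)\le Cn^{-\beta}\log n$ for all $n\geq 2$. By Lemma 10(a), (1) then holds with $\gamma=\beta$. So the exceptional set in $\Sigma$ lies in every $E_\beta$ and has dimension at most $1$. The cone over it has dimension at most $2$. ∎

### Proof of Theorem 4

The normalization $u(s)=1$ keeps $s$ algebraic. Put $\tau=K(\log n)^{-1/2}$, where $K$ is a large constant. The quantities $a_j$ and $W_n$ are bounded. By Lemma 10(a), it therefore suffices to show that for large $n$, no $\omega\ne0$ satisfies both $a_j\ge\tau$ and $W_n(\omega A^ks)\ge\tau$.

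Suppose that some $\omega$ does. The first inequality gives $\alpha^{|j|}\le(\log n)^C$. We have $\Delta=n^{-1/2+o(1)}<|\omega|$, so the vector $\xi$ in (11) is nonzero. Proposition 9(b) and (11) give
$$|\xi|\le n^{C/K^2+o(1)},\qquad|u(\xi)s^c-\xi^c|\le C\Delta=n^{-1/2+o(1)}.$$

The coordinates of $u(\xi)s^c-\xi^c$ are linear forms in $\xi$ with fixed algebraic coefficients. By Liouville's inequality, this vector either vanishes or has norm at least $c|\xi|^{-C}$. If $K$ is large enough, it must therefore vanish for large $n$. That is,
$$u(\xi)s-\xi\in E^-,\qquad \xi\in\mathbb Z^d\setminus\{0\}. \tag{12}$$

Put $\omega_1=u(\xi)$, which is nonzero by (3). By (12), $|\omega_1A^ls|_{\mathbb T}\to0$ exponentially as $l\to\infty$. By the criterion of Clark and Sadun [CS, Theorem 2.3], this convergence implies that $\omega_1$ is an eigenvalue of the flow. That contradicts weak mixing. For the self-similar flow $s=h$, (12) gives $\xi^c=0$, which contradicts (3) directly.

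For the shift, take $s=\mathbf 1=(1,\dots,1)\in\Sigma$. Given a mean-zero function $g$ of $y_0$, put $f(y,t)=g(y)$. The correlation function of $f$ is the piecewise linear interpolation of that of $g$. So $\sigma_f$ is the periodic lift of $\sigma_g$, multiplied by $(\sin(\pi\omega)/\pi\omega)^2$. It therefore suffices to exclude (12) when $|\omega|\le1/2$.

The coefficients of $u$ lie in $\mathbb Q(\alpha)$. Its Galois conjugates are the other eigenfunctionals of $A$, and they all take the value $1$ at $\mathbf 1$. Thus (12) says that at least $d-1$ of the $d$ embeddings of $\mathbb Q(\alpha)$ agree on $u(\xi)$. Since $d-1>d/2$, the number $u(\xi)$ is rational. By (3), $\xi=u(\xi)\mathbf 1$, so $u(\xi)$ is a nonzero integer. This contradicts $|u(\xi)|\le\frac12+\Delta$. ∎

## 6. The lower bounds

We use the Markov chain description of prefixes, as in the limit theorems of [BBH, PS]. Minkowski's theorem was also used, for a different convex body, in [MS, Section 4].

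**Lemma 11.** There are $\varepsilon,c>0$, depending only on $\zeta$, such that $|M_n(x)_{11}|\ge c\alpha^n$ whenever $n\ge1$ and
$$u(x)=0,\qquad|x^c|\le\varepsilon n^{-1/2},\qquad|x^-|\le\varepsilon. \tag{13}$$

*Proof.* Consider the following Markov chain. From the letter $a$, choose a prefix $pb$ of $\zeta(a)$, where $b$ is a letter, with probability $h_b/(\alpha h_a)$. Record $p$ and move to $b$.

Start at the letter $1$ and make $n$ steps, recording $p_1,\dots,p_n$. As in (2), this selects a prefix $pb$ of $\zeta^n(1)$, with probability $h_b/(\alpha^nh_1)$. Therefore
$$\alpha^{-n}M_n(x)_{11}=\mathbb E\big[e(Y)1_{\{b=1\}}\big],\qquad Y=\sum_{i=1}^n(A^{n-i}x)[p_i].$$

The transition matrix on letters is positive, so the chain mixes exponentially. The covariance of the $i$-th and $l$-th terms of $Y$ is thus at most $C\lambda^{|i-l|}|A^{n-i}x||A^{n-l}x|$ in modulus, for some $\lambda<1$. Hence
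$$\operatorname{Var}Y\le C\sum_{i=0}^{n-1}|A^ix|^2\le C\varepsilon^2.$$
So $\alpha^{-n}M_n(x)_{11}$ differs from $e(\mathbb EY)\,\mathbb P(b=1)$ by at most $C\varepsilon$. The probability $\mathbb P(b=1)$ is bounded below, and the lemma follows for small $\varepsilon$. ∎

### Proof of Theorem 2

Let $s\in\Sigma$ and $n=\lceil3\log_\alpha(1/r)\rceil$. Decrease $\varepsilon$ so that (13) implies $|x_a|\le s_{\min}/(4s_{\max})$ for every $a$.

Consider the set of $\xi\in\mathbb R^d$ such that $|u(\xi)|\le B$ and $x=u(\xi)s-\xi$ satisfies (13). It is convex and symmetric, and its volume is $cBn^{-m}$. By Minkowski's theorem, for $B=Cn^m$ it contains a nonzero integer vector $\xi$. Put $\omega=u(\xi)$.

Some coordinate of $\xi$ is nonzero, so $|\omega|\ge\omega_0:=3/(4s_{\max})$. This in turn forces $\xi_1\ne0$. Thus $\omega s_1$ is within $1/4$ of the nonzero integer $\xi_1$, and $|\xi_1|\asymp|\omega|\le Cn^m$.

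We have $M_n(\omega s)=M_n(x)$. If $\psi_a=0$ for all $a\ne1$, Lemmas 11 and 10(b) give
$$\sigma_f(I(\omega,r))^{1/2}\ge c\,|z_f(\omega)_1|-Cr\|f\|_\infty. \tag{14}$$

(a) Put $\vartheta=\pi\omega s_1$. Then $|\vartheta|>2$ and $|\cos\vartheta|\ge2^{-1/2}\ge|\sin\vartheta|$. Hence
$$|z_{f_*}(\omega)_1|=\frac{s_1^2\,|\sin\vartheta-\vartheta\cos\vartheta|}{2\vartheta^2}\ge\frac c{|\omega|}\ge c'n^{-m}.$$

(b) Take $\psi_1(t)=c|\xi_1|^{-\theta}e(-\xi_1t/s_1)$. Then $f$ has mean zero, and $\|f\|_\theta\le1$ for a suitable $c$. Moreover $|z_f(\omega)_1|\ge c'|\xi_1|^{-\theta}\ge c''n^{-m\theta}$.

In both cases (14) gives the claim, since $2m=d-2$ and $n\asymp\log(1/r)$. ∎

### The lower bound in Theorem 3

Suppose that $\omega s=\mathbf 1+x$, with $\omega>0$ and $x\in E^-$ sufficiently small. Then (13) holds for every $n$, so (14) holds for every small $r$ with this fixed $\omega$. The computation in (a) shows that $z_{f_*}(\omega)_1\neq0$. Hence $\sigma_{f_*}$ has an atom at $\omega$, and (1) fails for every $\gamma>0$. The positive multiples of these vectors $s$ contain a nonempty open subset of the plane $\mathbb R\mathbf 1\oplus E^-$. ∎

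**Remark.** Omitting the factor $|\xi_1|^{-\theta}$ in the proof of Theorem 2(b) shows that no rate can hold with $\|f\|_\infty$ in place of $\|f\|_\theta$. The factor $\|f\|_\infty^2$ in [MS, Theorem 2.3] should accordingly be read as a squared Lipschitz norm.

## References

- [AFS] A. Avila, G. Forni, P. Safaee, *Quantitative weak mixing for interval exchange transformations*, Geom. Funct. Anal. 33 (2023).
- [BBH] X. Bressaud, A. Bufetov, P. Hubert, *Deviation of ergodic averages for substitution dynamical systems with eigenvalues of modulus one*, arXiv:1106.2666.
- [BMS] A. Bufetov, J. Marshall-Maldonado, B. Solomyak, *Local spectral estimates and quantitative weak mixing for substitution $\mathbb Z$-actions*, J. London Math. Soc. 111 (2025); arXiv:2403.12657.
- [BS1] A. Bufetov, B. Solomyak, *On the modulus of continuity for spectral measures in substitution dynamics*, Adv. Math. 260 (2014).
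- [BS2] A. Bufetov, B. Solomyak, *A spectral cocycle for substitution systems and translation flows*, arXiv:1802.04783.
- [CS] A. Clark, L. Sadun, *When size matters: subshifts and their related tiling spaces*, Ergodic Theory Dynam. Systems 23 (2003).
- [Ho] B. Host, *Valeurs propres des systèmes dynamiques définis par des substitutions de longueur variable*, Ergodic Theory Dynam. Systems 6 (1986).
- [La] Y. Last, *Quantum dynamics and decompositions of singular continuous spectra*, J. Funct. Anal. 142 (1996).
- [Mo] N. Moll, *Speed of weak mixing for the Chacon map*, arXiv:2308.00823.
- [MS] J. Marshall-Maldonado, B. Solomyak, *Quantitative weak mixing for typical Salem substitution suspension flows*, arXiv:2601.15035.
- [PS] E. Paquette, Y. Son, *Birkhoff sum fluctuations in substitution dynamical systems*, arXiv:1505.01428.
- [RS] H. Rajabzadeh, P. Safaee, *Twisted cocycle for interval exchange transformations: invariant structures and Lyapunov spectrum*, arXiv:2501.16824.
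- [So] B. Solomyak, *On the Lyapunov spectrum of the twisted cocycle for substitutions*, arXiv:2502.14308.
- [St] R. Strichartz, *Fourier asymptotics of fractal measures*, J. Funct. Anal. 89 (1990).
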